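\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\8{\infty}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear stochastic equations]{Linear stochastic equations without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $X\stackrel d=\sum_{i=1}^NA_iX_i+B$ with nonnegative
coefficients. Assuming only $1<\E N<\8$, we give a necessary and sufficient
condition for the existence of a solution. If the smallest root $\a$ of
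$\E\big[\sum_{i=1}^NA_i^s\big]=1$ is less than one, the condition is
$\E\big[B^\a/H(B^\a)\big]<\8$, where the slowly varying function $H$ is a
truncated entropy determined by the weights $A_i$. One formula covers the
regular and the critical case, with or without $L\log L$ conditions. We also
prove that in the critical nonarithmetic case with $\a<1$ every solution has a
regularly varying tail, however heavy the tails of $N$ and $B$ are.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when a linear stochastic equation has a
solution. For the random difference equation
$$X\stackrel d=AX+B,$$
where $A>0$, $B\ge0$, $\P[B>0]>0$ and $X$ is independent of $(A,B)$, the answer
is due to Goldie and Maller \cite{GM}. A nonnegative solution exists if and only
if the products of independent copies of $A$ tend to zero a.s.\ and
\begin{equation}\label{GM}
\E\Big[\frac{\log B}{M(\log B)};\,B>1\Big]<\8,
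\qquad\text{where } M(x)=\E\big[\min(\log^-A,x)\big].
\end{equation}
No moments are assumed. The weight $A$ enters \eqref{GM} through a truncated
mean, whose growth can compensate for a heavy tail of $B$.

\medskip

We prove a counterpart of this theorem for the inhomogeneous smoothing transform
\begin{equation}\label{eq}
X\stackrel d=\sum_{i=1}^NA_iX_i+B.
\end{equation}
Here $N$ is an a.s.\ finite nonnegative integer, $A_1,\dots,A_N>0$ and $B\ge0$.
These variables may depend on each other in any way. The $X_i$ are independent
copies of $X$, independent of $(N,B,A_1,A_2,\dots)$. Solutions are always finite
and nonnegative, and throughout we assume $\P[B>0]>0$. We put $A_i=0$ for $i>N$
and
$$m(s)=\E\Big[\sum_{i=1}^NA_i^s\Big],\qquad s\ge0.$$

Attach independent copies $(B(v),A_1(v),A_2(v),\dots)$ of the coefficients to
the vertices $v\in\bigcup_{n\ge0}\N^n$, and let $L(\emptyset)=1$,
$L(vi)=L(v)A_i(v)$. The set $\T=\{v:L(v)>0\}$ is a Galton--Watson tree, and all
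sums over vertices will run over $\T$. Iteration of \eqref{eq} leads to the
series
$$R=\sum_{v\in\T}L(v)B(v).$$
If $\E N\le1$, then either $\T$ is finite or $N=1$ a.s., so only the case
$\E N>1$ needs to be discussed.

\begin{lemma}[{\cite[Sections 3, 5 and 6]{AM}}]\label{lem:AM}
Let $\E N>1$. Equation \eqref{eq} has a solution if and only if $R<\8$ a.s., and
then $R$ is the stochastically smallest solution. For this it is necessary that
$\inf_{s\in[0,1]}m(s)\le1$.
\end{lemma}

Alsmeyer and Meiners \cite[Section 3]{AM} posed the problem of determining when
$R$ is finite. It is enough that $m(s)<1$ and $\E B^s<\8$ for some $s\in(0,1]$,
see \cite{AM,JO}. The critical case, in which $m(\a)=1$ and $m'(\a)=0$, was
treated in \cite{AM} for $\a<1/5$. Buraczewski and Kolesko \cite{BK} reached all
$\a<1$. They proved that $R$ is finite and $\P[R>t]\sim C_+t^{-\a}$ under a
nonarithmeticity condition and
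$$\E\Big[N^{1+\d}+B^{\a+\d}+\sum_{i=1}^N\big(A_i^{-\d}+A_i^{\a+\d}\big)\Big]<\8
\quad\text{for some }\d>0,$$
and they noted that the general existence problem was open.

The closest later results concern the supremum over paths in $\T$ of the sum of
$L(v)B(v)$ along the path. This quantity is at most $R$. Let $\a$ be the smallest
root of $m(s)=1$. A\"\i d\'ekon, Hu and Shi \cite{AHS} decided when the supremum
is finite if the tail index of $B$ differs from $\a$. Zhang \cite{Zh}, for
constant weights, and Skiredj and Berrada \cite{SB} showed that $\E B^\a<\8$ is
the exact condition under $L\log L$ or higher moment hypotheses on the offspring.
In \cite{SB} there is also an example, with a lacunary law of $B$, in which the
$L\log L$ condition fails and $\E B^\a<\8$ is not necessary.

\medskip

Our criterion involves the homogeneous equation. Suppose that
\begin{equation}\label{hyp}
m(s)>1=m(\a)\ \text{ for }0\le s<\a,\qquad
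m(\theta)<\8\ \text{ for some }\theta\in[0,\a).
\end{equation}
If $1<\E N<\8$ and $m$ takes a value not exceeding $1$, then \eqref{hyp} holds
automatically with $\theta=0$. We write $T_i=A_i^\a$ and use the following known
facts.

\begin{lemma}[{\cite{Liu,BiK}, \cite[Theorems 3.1 and 6.2]{ABM},
\cite[Theorem 3]{Big98}}]\label{lem:W}
Assume \eqref{hyp}. There is a finite nonnegative function $W$ of the weights
$\{A_i(v)\}$ such that $\P[W>0]>0$ and
$$W=\sum_{i=1}^NT_iW_i\quad\text{a.s.},$$
where $W_i=W(i)$ and $W(v)$ is the same function of the subtree rooted at $v$.
It is unique up to a constant factor. If $\varphi(t)=\E e^{-tW}$, then
$(1-\varphi(t))/t$ is slowly varying at $0$. Moreover,
$\max_{|v|=n}L(v)\to0$ a.s.
\end{lemma}

For $t>0$ we define
\begin{equation}\label{H}
H(t)=1+\E\bigg[\sum_{i=1}^NT_iW_i\,\log\frac{(W/T_i)\wedge t}{W_i\wedge t}\bigg],
\end{equation}
where the terms with $W_i=0$ are omitted. Without truncation, the sum in
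\eqref{H} is $W$ times the Shannon entropy of the probability vector
$(T_iW_i/W)_{i\le N}$. We will see that $H$ is finite, nondecreasing and slowly
varying at infinity. In particular, the normalization of $W$ affects it only by a
bounded factor.

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $1<\E N<\8$. Then equation \eqref{eq} has a solution if and only if
$m(s)=1$ has a root in $(0,1]$ and, for the smallest root $\a$,
\begin{align}
&\E\bigg[\frac{B^\a}{H(B^\a)};\,B>0\bigg]<\8 &&\text{if }\a<1,\label{crit1}\\
&\E\bigg[B\int_{B\vee1}^\8\frac{dt}{tH(t)};\,B>0\bigg]<\8 &&\text{if }\a=1.
\label{crit2}
\end{align}
If there is no solution, then $R=\8$ a.s.\ on the event that $\T$ is infinite.
The same holds when the assumption $\E N<\8$ is replaced by \eqref{hyp}.
\end{theorem}

Thus the truncated entropy takes over the role of the truncated mean in
\eqref{GM}. The only weights left out are those for which $m$ jumps from $\8$ to
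a value at most $1$. For them the criterion can fail, see Remark
\ref{rem:example}.

To read off the size of $H$ from the coefficients, put
$$\Theta=\sum_{i=1}^NT_i,\qquad
\mu=-\E\Big[\sum_{i=1}^NT_i\log T_i\Big],\qquad
\sigma^2=\E\Big[\sum_{i=1}^NT_i\log^2T_i\Big].$$
Under \eqref{hyp} we have $0\le\mu<\8$, and $\mu=0$ is the critical case.

\begin{theorem}\label{thm:H}
Assume \eqref{hyp}.
\begin{itemize}
\item[a)] Let $\mu>0$. Then $H(t)-1\sim\mu\,\E[W;W\le t]$. The function $H$ is
bounded if and only if $\E[\Theta\log^+\Theta]<\8$. If it is unbounded, then
$$\log H(t)\sim\mu^{-1}\,\E\big[\Theta\log^+(\Theta\wedge t)\big].$$
\item[b)] Let $\mu=0$ and $\sigma^2<\8$. Then $H$ is bounded if and only if
$\E[\Theta(\log^+\Theta)^2]<\8$. If
$x^2\,\E[\Theta;\Theta>e^x]\to\frac12\sigma^2p(p+1)$ for some $p>0$, then
$$H(t)=(\log t)^{p+o(1)}.$$
\end{itemize}
\end{theorem}

The two moment conditions are the familiar ones for the additive martingale
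\cite{Big77,Ly} and the derivative martingale \cite{Aid,Chen}. When they fail,
$B$ may have an infinite moment of order $\a$. For instance, let $\a<1$ and
$\P[B>t]\sim t^{-\a}(\log t)^\gamma$ in the last situation of part b). Then
\eqref{eq} has a solution for $\gamma<p-1$ and none for $\gamma>p-1$.

\medskip

Finally, we show that in the critical case regular variation of the solutions
requires no further hypothesis.

\begin{theorem}\label{thm:tail}
Let $0<\a<1$. Suppose that $m(\a)=1$, that $\mu$ is well defined and equal to
$0$, and that no discrete subgroup of $\R$ contains all of
$\log A_1,\dots,\log A_N$ a.s.
\begin{itemize}
\item[a)] If $X$ solves \eqref{eq}, then $t^\a\P[X>t]$ is slowly varying.
\item[b)] If also \eqref{hyp} holds and $X$ is a solution whose law is not that
of $R$, then for some $c>0$
$$\P[X>t]\sim c\,t^{-\a}\,\E[W;W\le t^\a]\qquad\text{and}\qquad
\P[R>t]=o\big(\P[X>t]\big).$$
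\end{itemize}
\end{theorem}

Under the hypotheses of \cite{BK}, the slowly varying factors are asymptotically
a constant for $R$ and a multiple of $\log t$ for the other solutions. We do not
identify the factor for $R$ in general.

\medskip

The paper is organized as follows. Theorem \ref{thm:main} is proved in Section
\ref{sec:existence}. We weight the tree by $e^{-W}$, so that every moment of $W$
becomes finite. The mean number of vertices at a given level is then the
potential of a random walk with killing (Section \ref{sub:walk}). This is a
version of the spinal decomposition of \cite{Ly}. The main step is a two-sided
estimate of the potential (Section \ref{sub:potential}). It comes from reversing
the walk and asking where the reversed walk is killed, and this is how the
entropy appears. A second moment bound completes the proof (Section
\ref{sub:series}). Theorems \ref{thm:H} and \ref{thm:tail} are proved in Sections
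\ref{sec:H} and \ref{sec:tail}. The theorems on regular variation that we use can
be found in \cite[Chapter 1]{BGT}. The letters $c,C$ denote positive constants
that may change from line to line.

\section{Existence of a solution}\label{sec:existence}

In this section we assume \eqref{hyp} and write $V(v)=-\a\log L(v)$. We deduce
Theorem \ref{thm:main} from the following integral test.

\begin{prop}\label{prop:test}
Let $g:\R\to[0,\8)$ be nonincreasing. Then $\sum_{v\in\T}g(V(v))<\8$ a.s.\ if and
only if
\begin{equation}\label{test}
\int_0^\8\frac{g(y)e^y}{H(e^y)}\,dy<\8.
\end{equation}
\end{prop}

\subsection{The killed random walk}\label{sub:walk}

Let $\Sigma_i=\sum_{j\ne i}T_jW_j$, and let $\xi$ be a standard exponential
variable independent of the tree. Since $m(\a)=1$, the formula
$$\E f(Y,Z)=\E\bigg[\sum_{i=1}^NT_i\,
f\Big(-\log T_i,\ \log\frac{\Sigma_i}{\xi T_i}\Big)\bigg]$$
defines the law of a pair $(Y,Z)$ with values in $\R\times[-\8,\8)$. Note that
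$\E Y=\mu$ and $\E Y^2=\sigma^2$.

Let $(Y_n,Z_n)$ be independent copies of $(Y,Z)$. Under $\P_x$ put
$S_n=x+Y_1+\dots+Y_n$; when there is no subscript, $x=0$. We kill the walk at
time
$$\zeta=\inf\{n\ge1:Z_n\ge S_n\}.$$
The transition operator and the potential of the killed walk are
\begin{align*}
Kf(x)&=\E\big[f(x+Y);Z<x+Y\big]
=\E\Big[\sum_{i=1}^NT_if(x-\log T_i)\exp(-e^{-x}\Sigma_i)\Big],\\
Uf(x)&=\sum_{n\ge0}K^nf(x)=\E_x\Big[\sum_{n<\zeta}f(S_n)\Big].
\end{align*}

For $v\in\T$ let $W^v=W-e^{-V(v)}W(v)$ be the part of $W$ that comes from outside
the subtree rooted at $v$. The pair $(V(v),W^v)$ is independent of the
coefficients in that subtree. Also, $W^{iv}$ equals $\Sigma_i$ plus $T_i$ times
the copy of $W^v$ in the subtree rooted at $i$. Hence, by induction, for $f\ge0$,
\begin{equation}\label{many}
\E\Big[\sum_{|v|=n}e^{-V(v)}f(x+V(v))\exp(-e^{-x}W^v)\Big]=K^nf(x).
\end{equation}

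\begin{lemma}\label{lem:Y}
There is $\d>0$ such that:
\begin{itemize}
\item[a)] $\E e^{\d Y}<\8$, $\P[Y>0]>0$ and $\E Y\ge0$;
\item[b)] the first strict ascending ladder height $\chi$ of $(S_n)$ is a.s.\
defined and $\E e^{\d\chi}<\8$.
\end{itemize}
Moreover, $c_0=\inf_{n\ge0}\P[S_n\ge0]>0$.
\end{lemma}

\begin{proof}
Take $\d=1-\theta/\a$. For $0<s\le\d$ we have
$\E e^{sY}=m(\a(1-s))\in(1,\8)$. This gives a), because $(\E e^{sY}-1)/s$
decreases to $\E Y$ as $s\downarrow0$. In particular $\limsup S_n=\8$ a.s.

Let $\eta=\inf\{n\ge1:S_n>0\}$ and $\eta^-=\inf\{n\ge1:S_n\le0\}$. By the duality
lemma \cite[Chapter XII]{Fe},
$$\E e^{\d\chi}\le\E e^{\d Y}\,\E\Big[\sum_{n<\eta}e^{\d S_n}\Big]
=\E e^{\d Y}\sum_{l\ge0}\Big(\E\big[e^{\d S_{\eta^-}};\eta^-<\8\big]\Big)^l.$$
The ratio of this series is less than $1$, since $Y$ is not identically zero.
This proves b).

We have $\P[S_n\ge0]\ge\P[Y\ge0]^n>0$, so for the last claim we may take $n$
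large. If $\E Y>0$, the law of large numbers applies. Let $\E Y=0$. The function
$b\mapsto\E[(Y^-/b)^2\wedge1]$ is continuous and positive, and it decreases from
$\P[Y<0]$ to $0$. So for large $n$ there is $b=b_n\ge1$ with
$\E[(Y^-\wedge b)^2]=b^2/n$. Then $\P[Y<-b]\le1/n$ and $b^2\ge cn$.

Put $Y_j'=Y_j\vee(-b)$ and $\bar S=\sum_{j\le n}(Y_j'-\E Y_j')$. Since
$\E Y_j'\ge0$, we have $s^2:=\E\bar S^2\ge n\,\E[(Y^-\wedge b)^2]=b^2$, and
$$\E\bar S^4\le3s^4+16n\,\E[(Y_1')^4]
\le3s^4+16b^4+16n\,\E[(Y^+)^4]\le Cs^4.$$
As $\bar S$ is centered, H\"older's inequality gives
$\P[\bar S>0]\ge s^4/(4\E\bar S^4)\ge c$. The events $\{\bar S>0\}$ and
$\{\min_{j\le n}Y_j\ge-b\}$ are increasing in $(Y_1,\dots,Y_n)$, and $S_n>0$ on
their intersection. By Harris' inequality, $\P[S_n\ge0]\ge c(1-1/n)^n$.
\end{proof}

We now introduce three functions:
$$D(x)=\E\big[W\exp(-e^{-x}W)\big],\qquad k(z)=\P[Z\ge z],\qquad
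h(y)=\int_{-\8}^yk(z)D(z)\,dz.$$
The function $D(x)=-\varphi'(e^{-x})$ is positive, continuous, increasing and
bounded by $e^x$. Lemma \ref{lem:W}, the monotone density theorem and Karamata's
Tauberian theorem give, as $x\to\8$,
\begin{equation}\label{Dslow}
D(x)\sim e^x\big(1-\varphi(e^{-x})\big)\sim\E[W;W\le e^x],
\qquad D(x+1)\sim D(x).
\end{equation}
Consequently, for every $\eps>0$,
\begin{equation}\label{potter}
D(z+s)\le C_\eps e^{\eps s}D(z),\qquad z\ge-1,\ s\ge0.
\end{equation}
The function $k$ is continuous and nonincreasing. It is positive because
$\P[N\ge2]>0$.

\begin{lemma}\label{lem:h}
We have $KD=D$. Moreover, $h(y+1)\sim h(y)$ and $H(e^y)-1\sim h(y)$ as $y\to\8$.
\end{lemma}

\begin{proof}
Since $W=T_iW_i+\Sigma_i$ and $W_i$ is independent of $(T_i,\Sigma_i)$,
$$D(x)=\E\Big[\sum_{i=1}^NT_iW_i\exp(-e^{-x}T_iW_i)\exp(-e^{-x}\Sigma_i)\Big]
=KD(x).$$
For each $a>0$ we have $h(y)\ge a\,k(y)D(y-a)\sim a\,h'(y)$. Thus $h'/h\to0$,
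which gives $h(y+1)\sim h(y)$.

Put $\Psi(s)=\E\big[\sum_iT_iW_i\ind_{[W_i\le s<W/T_i]}\big]$, so that
$H(t)=1+\int_0^t\Psi(s)\,ds/s$. The same independence yields
$$k(z)D(z)=\E\Big[\sum_{i=1}^NT_iW_i
\big(\exp(-e^{-z}W_i)-\exp(-e^{-z}W/T_i)\big)\Big]=\E\Psi(\xi e^z).$$
Therefore $h(y)=\E[H(\xi e^y)-1]$. In other words, $H-1$ is a finite
nondecreasing function whose Laplace--Stieltjes transform at $1/t$ is the slowly
varying function $h(\log t)$. Karamata's Tauberian theorem completes the proof.
\end{proof}

\subsection{Estimates of the potential}\label{sub:potential}

The key estimate is the following.

\begin{prop}\label{prop:pot}
There is an integer $a\ge1$ such that, for all $y\ge0$, the interval
$J_y=[y,y+3a]$ satisfies
$$U\ind_{J_y}(x)\le C\,\frac{D(x)}{h(y)}\quad\text{for all }x\in\R,
\qquad U\ind_{J_y}(0)\ge\frac c{h(y)}.$$
\end{prop}

We need two lemmas. The first one is a balance between the mass put into the walk
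and the mass removed by killing.

\begin{lemma}\label{lem:balance}
If $f\ge0$ is a Borel function vanishing on $(b,\8)$, then
$$\frac{c_0^2}4\int_\R f(z)\,dz\le\int_{-\8}^bk(z)Uf(z)\,dz
\le\int_\R f(z)\,dz.$$
\end{lemma}

\begin{proof}
The adjoint of $K$ with respect to Lebesgue measure is
$K^*f(z)=\E[f(z-Y);Z<z]$. It describes a reversed walk. At position $z$ this walk
draws $(Y,Z)$; it is killed at $z$ if $Z\ge z$, and moves to $z-Y$ otherwise.
Hence the middle integral equals $\int f(z)\pi(z)\,dz$, where
$$\pi(z)=\sum_{n\ge0}K^{*n}\big(k\ind_{(-\8,b]}\big)(z)$$
is the probability that the reversed walk started at $z$ is killed at a position
not exceeding $b$. The upper bound follows from $\pi\le1$.

Fix $z\le b$ and let $\omega=\inf\{n\ge1:Z_n\ge z\}$, which is finite a.s. If the
reversed walk is killed at a step $n<\omega$, then its position is at most
$Z_n<z$. If it is not, and $S_{\omega-1}\ge0$, then its position before step
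$\omega$ is $z-S_{\omega-1}\le z\le Z_\omega$, and it is killed there. Therefore
\begin{align*}
\pi(z)\ge\P[S_{\omega-1}\ge0]
&=k(z)\sum_{n\ge0}\P\big[S_n\ge0,\ Z_1<z,\dots,Z_n<z\big]\\
&\ge k(z)\sum_{0\le n\le c_0/(2k(z))}\big(c_0-nk(z)\big)\ge\frac{c_0^2}4.
\qedhere
\end{align*}
\end{proof}

The second lemma controls overshoots. Let $\tau_y=\inf\{n\ge0:S_n>y\}$.

\begin{lemma}\label{lem:over}
There is an integer $a\ge1$ such that, whenever $0\le x\le y$,
$$\P_x\big[\tau_y<\zeta,\ S_{\tau_y}\le y+a\big]\ge\frac{D(x)}{2D(y+a)}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:h}, $D(S_n)\ind_{[n<\zeta]}$ is a nonnegative martingale. It is
bounded by $D(z)$ before the a.s.\ finite time $\tau_z$. Optional stopping gives,
for all $x,z\in\R$,
\begin{equation}\label{stop}
D(x)=\E_x\big[D(S_{\tau_z});\tau_z<\zeta\big],\qquad\text{so that}\quad
\P_x[\tau_z<\zeta]\le\frac{D(x)}{D(z)}.
\end{equation}

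We count $S_0$ as an ascending ladder point. The last ladder point before
$\tau_y$ lies in one of the intervals $(z_j,z_j+1]$, where $z_j=y-j-1$ and $j$ is
an integer in $[0,y]$. By the strong Markov property at $\tau_{z_j}$ and
\eqref{stop}, the expected number of ladder points in this interval before time
$\zeta$ is at most $CD(x)/D(z_j)$. To pass from such a point to $(y+a,\8)$, the
next ladder height must exceed $a+j$. Using \eqref{potter} with $\eps=\d/2$ and
Lemma \ref{lem:Y}, we obtain
\begin{align*}
\E_x\big[D(S_{\tau_y});\tau_y<\zeta,\ S_{\tau_y}>y+a\big]
&\le\sum_j\frac{CD(x)}{D(z_j)}\,\E\big[D(z_j+1+\chi);\chi>a+j\big]\\
&\le CD(x)\sum_{j\ge0}\E\big[e^{\d\chi/2};\chi>a+j\big]\le Ce^{-\d a/2}D(x).
\end{align*}
Choose $a$ so that the right side is at most $D(x)/2$. By \eqref{stop}, the event
in the statement then contributes at least $D(x)/2$ to
$\E_x[D(S_{\tau_y});\tau_y<\zeta]$, and on it $D(S_{\tau_y})\le D(y+a)$.
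\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pot}]
Take $a$ from Lemma \ref{lem:over}. For $y\ge0$ let $I_y=[y,y+a]$ and
$$\rho_y=\sup_{x\in I_y}\frac{U\ind_{I_y}(x)}{D(x)}\in(0,\8].$$

\medskip

{\bf Step 1.} Stopping the martingale $D(S_n)\ind_{[n<\zeta]}$ at the first visit
to $I_y$, we get
\begin{equation}\label{max}
U\ind_{I_y}(x)\le\rho_yD(x),\qquad x\in\R.
\end{equation}
Together with the lower bound in Lemma \ref{lem:balance}, this gives
$c_0^2a/4\le\rho_yh(y+a)$. By Lemma \ref{lem:h}, $\rho_y\ge c/h(y)$.

\medskip

{\bf Step 2.} We prove a reverse inequality for the larger interval:
\begin{equation}\label{harnack}
U\ind_{J_y}(x)\ge c\rho_yD(x),\qquad 0\le x\le y+a.
\end{equation}
Raising the starting point by $s\ge0$ shifts the path by $s$ and can only delay
the killing. Hence $U\ind_{I_y+s}(x''+s)\ge U\ind_{I_y}(x'')$. If $x''\in I_y$ and
$x'\in[y+a,y+2a]$, then $s=x'-x''$ lies in $[0,2a]$ and $I_y+s\subset J_y$. Thus
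for every such $x'$
$$U\ind_{J_y}(x')\ge\sup_{x''\in I_y}U\ind_{I_y}(x'')\ge\rho_yD(y).$$
By the strong Markov property at $\tau_{y+a}$ and Lemma \ref{lem:over},
$$U\ind_{J_y}(x)\ge\rho_yD(y)\,\frac{D(x)}{2D(y+2a)},\qquad0\le x\le y+a,$$
and \eqref{harnack} follows from \eqref{potter}.

\medskip

{\bf Step 3.} The upper bound in Lemma \ref{lem:balance} and \eqref{harnack} give
$$3a\ge\int_0^{y+a}k(z)U\ind_{J_y}(z)\,dz\ge c\rho_y\big(h(y+a)-h(0)\big)
\ge c\rho_y\Big(1-\frac{h(0)}{h(a)}\Big)h(y).$$
So $\rho_y\le C/h(y)$. The first inequality of the proposition now follows from
\eqref{max}, because $J_y=I_y\cup I_{y+a}\cup I_{y+2a}$ and $h$ is increasing.
The second follows from \eqref{harnack} at $x=0$ and Step 1.
\end{proof}

\subsection{Convergence of the series}\label{sub:series}

Let
$$\cN_y=\#\{v\in\T:V(v)\in J_y\},\qquad\Lambda(y)=e^y/h(y).$$

\begin{lemma}\label{lem:moments}
For all $y\ge0$,
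$$c\Lambda(y)\le\E\big[e^{-W}\cN_y\big]\le C\Lambda(y),\qquad
\E\big[e^{-W}\cN_y^2\big]\le C\Lambda(y)^2.$$
\end{lemma}

\begin{proof}
Put $\nu(x,y)=\E\big[\exp(-e^{-x}W)\,\#\{v:x+V(v)\in J_y\}\big]$. For each $v$
write $W=W^v+e^{-V(v)}W(v)$ and integrate out $W(v)$. This produces the factor
$\varphi(e^{-x-V(v)})$, which lies in $[\varphi(1),1]$ when $x+V(v)\ge0$. By
\eqref{many}, $\nu(x,y)$ is therefore bounded above and below by constant
multiples of $e^{y-x}U\ind_{J_y}(x)$. Proposition \ref{prop:pot} gives
\begin{equation}\label{nu}
\nu(x,y)\le C\Lambda(y)e^{-x}D(x),\qquad\nu(0,y)\ge c\Lambda(y),
\end{equation}
and the first claim follows.

For the second claim we argue as in the energy inequality of Garsia \cite{Ga}.
Let $\F_n$ be generated by the coefficients at the vertices $|v|<n$. Let
$\Delta_n$ be the number of vertices with $|v|=n$ and $V(v)\in J_y$, and put
$\Delta_{\ge n}=\sum_{l\ge n}\Delta_l$. Since
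$W=\sum_{|v|=n}e^{-V(v)}W(v)$, the branching property and \eqref{nu} give
\begin{align*}
\E\big[e^{-W}\Delta_{\ge n}\,\big|\,\F_n\big]
&=\sum_{|v|=n}\nu(V(v),y)\prod_{|u|=n,\ u\ne v}\varphi(e^{-V(u)})\\
&\le C\Lambda(y)\sum_{|v|=n}e^{-V(v)}D(V(v))
\prod_{|u|=n,\ u\ne v}\varphi(e^{-V(u)})\\
&=C\Lambda(y)\,\E\big[We^{-W}\,\big|\,\F_n\big].
\end{align*}
Now $\cN_y^2\le2\sum_n\Delta_n\Delta_{\ge n}$, and $\Delta_n$ is
$\F_n$-measurable. As $We^{-W}\le e^{-W/2}$, we obtain
$$\E\big[e^{-W}\cN_y^2\big]\le C\Lambda(y)\,\E\big[e^{-W/2}\cN_y\big]
=C\Lambda(y)\,\nu(\log2,y+\log2)\le C\Lambda(y)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
By Lemma \ref{lem:h}, $\Lambda(j+1)/\Lambda(j)\to e$, and \eqref{test} is
equivalent to $\sum_{j\ge0}g(j)\Lambda(j)<\8$.

Suppose that this series converges. By Lemma \ref{lem:moments},
$$\E\Big[e^{-W}\sum_{v:\,V(v)\ge0}g(V(v))\Big]
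\le\sum_{j\ge0}g(j)\,\E\big[e^{-W}\cN_j\big]<\8.$$
We have $W<\8$ a.s. Only finitely many vertices satisfy $V(v)<0$, by Lemma
\ref{lem:W} and because each generation is finite. So $\sum_vg(V(v))<\8$ a.s.

Suppose that the series diverges. Then
$s_n=\sum_{j\le n}g(j+3a)\Lambda(j)\to\8$. Let
$$\Xi_n=\sum_{j\le n}g(j+3a)\cN_j\le(3a+1)\sum_{v\in\T}g(V(v)),$$
and let $\mathbb Q$ be the probability measure with density $e^{-W}/\varphi(1)$.
Lemma \ref{lem:moments} and Minkowski's inequality give
$\E_{\mathbb Q}\Xi_n\ge cs_n$ and $\E_{\mathbb Q}\Xi_n^2\le Cs_n^2$. By the
Paley--Zygmund inequality, $\mathbb Q[\Xi_n\ge cs_n/2]$ is bounded away from
zero. Hence $\sum_vg(V(v))=\8$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m>1$ on $[0,1]$, there is no solution by Lemma \ref{lem:AM}. Otherwise
\eqref{hyp} holds with $\a\le1$, and we must decide when $R<\8$ a.s.

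Let
\begin{equation}\label{g}
g(y)=\E\big[\min(1,e^{-y/\a}B)\big].
\end{equation}
List the vertices of $\bigcup_n\N^n$ so that each comes after its parent. Given
the coefficients at the earlier vertices, $L(v)$ is known, and when it is positive
$\min(1,L(v)B(v))$ has conditional mean $g(V(v))$. By L\'evy's conditional
Borel--Cantelli lemma for $[0,1]$-valued variables, the events $\{R<\8\}$ and
$\{\sum_vg(V(v))<\8\}$ coincide a.s. So, by Proposition \ref{prop:test}, a
solution exists if and only if
$$\E\,\iota(B^\a)<\8,\qquad\text{where }\
\iota(b)=\int_1^\8\min\big(1,(b/t)^{1/\a}\big)\frac{dt}{H(t)}.$$

If $\a<1$, then $\iota$ is locally bounded, and Karamata's theorem gives
$\iota(b)\sim(1-\a)^{-1}b/H(b)$. This yields \eqref{crit1}. If $\a=1$, then for
$b>0$
$$\iota(b)=\int_1^{b\vee1}\frac{dt}{H(t)}+b\int_{b\vee1}^\8\frac{dt}{tH(t)}.$$
For $b\ge1$ the first term is at most $Cb/H(b)$, and the second is at least
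$b\log2/H(2b)$. So the second term dominates, which yields \eqref{crit2}.

Finally, $R$ is finite exactly when its $N$ copies in the first generation are
finite. Thus $\P[R<\8]$ is a fixed point of the generating function of $N$. If it
is less than $1$, it equals the probability that $\T$ is finite.
\end{proof}

\begin{remark}\label{rem:example}
The second condition in \eqref{hyp} cannot simply be dropped. Let $\a<1$, take
rapidly increasing integers $n_j\ge2$, $j\ge1$, and put $y_j=\log n_j$,
$x_j=y_j/2$. With probability $2^{-j}$ let $N=n_j$ and $A_i=n_j^{-1/\a}$ for all
$i\le N$. Then $m(\a)=1$, we may take $W=1$, and $H(t)\le1+\log t$ for $t\ge1$.
Let $B^\a=e^{x_j}$ with probability $x_je^{-x_j}$, and $B=0$ otherwise. Then
\eqref{crit1} fails. On the other hand,
$$\E\Big[\sum_{v\in\T}\min(1,L(v)B(v))\Big]
=\sum_jx_j\sum_{n\ge0}\E\min\big(e^{S_n-x_j},e^{-(1/\a-1)(S_n-x_j)}\big).$$
All steps of the walk are at least $\log2$, so the part of the inner sum with
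$|S_n-x_j|\ge x_j/2$ is $O(e^{-cx_j})$. If $j\ge2$ and $|S_n-x_j|<x_j/2$, then
all $n$ steps are at most $y_{j-1}$ and $n\ge x_j/(2y_{j-1})$. This part is
therefore at most $2^{j-1}(1-2^{1-j})^{x_j/(2y_{j-1})}$. If $n_j$ grows fast
enough, the expectation is finite and $R<\8$ a.s.
\end{remark}

\section{Some properties of the function $H$}\label{sec:H}

In this section we prove Theorem \ref{thm:H}. By Lemma \ref{lem:h} we may work
with $h$ in place of $H$. Integrating $D=KD$ over $(-\8,y]$ gives
$\int_{-\8}^yD=\E\int_{-\8}^{y+Y}D(z)\ind_{[Z<z]}\,dz$. Hence
\begin{equation}\label{flux}
h(y)=\E\int_y^{y+Y}D(z)\ind_{[Z<z]}\,dz,
\end{equation}
where the integral is oriented. By \eqref{Dslow}, \eqref{potter} and dominated
convergence,
\begin{equation}\label{hD}
\lim_{y\to\8}h(y)/D(y)=\mu.
\end{equation}
Next we compare $k$ with the explicit function
$\bar k(z)=\E[\Theta;\Theta>e^z]$.

\begin{lemma}\label{lem:k}
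For each $\eps\in(0,1)$ there is $c>0$ such that, for all large $z$,
$$(1-\eps)\Big(\bar k\big((1+2\eps)z\big)-2\P[Y<-\eps z/3]\Big)\le k(z)
\le\bar k\big((1-\eps)z\big)+e^{-cz}.$$
\end{lemma}

\begin{proof}
We have
$$k(z)=\E\Big[\sum_{i=1}^NT_i\Big(1-\prod_{j\ne i}\varphi(e^{-z}T_j/T_i)\Big)\Big].$$

The event $\Theta>e^{(1-\eps)z}$ contributes at most $\bar k((1-\eps)z)$. The
indices with $T_i<e^{-\eps z/3}$ contribute at most $\P[Y>\eps z/3]$, which is
exponentially small. Choose $\gamma\in(\theta/\a,1)$ with
$\gamma(1-\eps/3)>1-\eps$. By Lemma \ref{lem:W}, $1-\varphi(t)\le Ct^\gamma$ for
all $t>0$. So the remaining contribution is at most
$$Ce^{(1-\eps)z}\,\E\Big[\sum_{j=1}^N\big(e^{-(1-\eps/3)z}T_j\big)^\gamma\Big]
=Cm(\a\gamma)e^{(1-\eps-\gamma(1-\eps/3))z}.$$
This proves the upper bound.

Call $i$ small if $T_i\le e^{\eps z/3}$. Let $\Theta'$ be the sum of $T_i$ over
small $i$, and put $t=e^{(1+\eps)z}$. By concavity of $1-\varphi$ we have
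$\varphi(s)\le e^{-cs}$ on $[0,1]$. Hence, if $\Theta'>t$, $i$ is small and $z$ is
large,
$$\prod_{j\ne i}\varphi(e^{-z}T_j/T_i)
\le\exp\big(-ce^{-z-\eps z/3}(\Theta'-T_i)\big)\le\eps.$$
Thus $k(z)\ge(1-\eps)\E[\Theta';\Theta'>t]$. It remains to note that
$$\Theta\ind_{[\Theta>2t]}\le\Theta'\ind_{[\Theta'>t]}+2(\Theta-\Theta'),
\qquad\E[\Theta-\Theta']=\P[Y<-\eps z/3].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
a) The first claim follows from \eqref{hD} and \eqref{Dslow}. Also by \eqref{hD},
$h'/h=kD/h\sim k/\mu$. So $h$ is bounded if and only if $\int_0^\8k<\8$, and
otherwise $\log h(y)\sim\mu^{-1}\int_0^yk$. Since $\E Y^-<\8$ and $\bar k$ is
nonincreasing, Lemma \ref{lem:k} shows that $\int_0^yk$ and $\int_0^y\bar k$ are
either both bounded or asymptotically equal. Finally,
$\int_0^y\bar k=\E[\Theta\log^+(\Theta\wedge e^y)]$.

\medskip

b) Following \cite{DL,BK}, we regard $D$ as a solution of a Poisson equation. Put
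\begin{align*}
G(x)&=\E D(x+Y)-D(x)=\E\big[D(x+Y);Z\ge x+Y\big]>0,\\
F(y)&=\int_{-\8}^yG(x)\,dx=\E\int_y^{y+Y}D(z)\,dz.
\end{align*}
We integrate once more and use Taylor's formula, $\E Y=0$ and dominated
convergence:
\begin{equation}\label{taylor}
\int_{-\8}^yF(x)\,dx=\E\Big[Y^2\int_0^1(1-s)D(y+sY)\,ds\Big]
\sim\frac{\sigma^2}2D(y).
\end{equation}
As $F$ is positive and increasing, it follows that for large $y$
\begin{equation}\label{DF}
cy\le D(y)\le CyF(y).
\end{equation}

We claim that
\begin{equation}\label{hF}
k(z)=O(z^{-2})\quad\text{implies}\quad h(y)\sim F(y).
\end{equation}
Indeed, $F(y)-h(y)=\E\int_y^{y+Y}D(z)\ind_{[Z\ge z]}\,dz$ by \eqref{flux}. So
\eqref{potter} gives
$$|F(y)-h(y)|\le CD(y)\Big(\E\big[|Y|e^{\d Y^+/4};Z\ge y/2\big]
+\E\big[|Y|;Y<-y/2\big]\Big).$$
Since $\E[Y^2e^{\d Y^+/2}]<\8$, the Cauchy--Schwarz inequality shows that the
first expectation is $o(\sqrt{k(y/2)})=o(1/y)$. The second is $o(1/y)$ because
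$\sigma^2<\8$. Now \eqref{hF} follows from \eqref{DF}.

By Lemma \ref{lem:k} and $\sigma^2<\8$, the condition $\int_0^\8zk(z)\,dz<\8$ is
equivalent to $\E[\Theta(\log^+\Theta)^2]<\8$. If $h$ is bounded, the integral is
finite by the lower bound in \eqref{DF}. Conversely, let the integral be finite.
Then $k(z)=O(z^{-2})$ by monotonicity. So \eqref{DF} and \eqref{hF} give
$h'(y)=k(y)D(y)\le Cyk(y)h(y)$ for large $y$, and $h$ is bounded.

Finally, let $z^2\bar k(z)\to\frac12\sigma^2p(p+1)$. By Lemma \ref{lem:k},
$z^2k(z)$ has the same limit. Put $\Gamma(y)=\int_{-\8}^yh$. By \eqref{taylor} and
\eqref{hF}, $\Gamma\sim\frac12\sigma^2D$, so $y^2h'(y)/\Gamma(y)\to p(p+1)$. The
function $r(y)=yh(y)/\Gamma(y)$, positive for $y>0$, therefore satisfies
$$yr'(y)=r(y)-r(y)^2+p(p+1)+o(1)=-\big(r(y)-p-1\big)\big(r(y)+p\big)+o(1).$$
It follows that $r(y)\to p+1$. Hence $\Gamma(y)=y^{p+1+o(1)}$ and
$h(y)=y^{p+o(1)}$.
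\end{proof}

\section{Tail of the solution}\label{sec:tail}

In this section we prove Theorem \ref{thm:tail}. For a solution $X$ let
$$w_X(x)=1-\E\exp(-e^{-x/\a}X).$$
As in \cite{DL,BK}, we use the Tauberian theorem for Laplace transforms
\cite[Chapter XIII]{Fe}. Since $\a<1$, it says that if
$w_X(x+y)/w_X(x)\to e^{-y}$ for all $y$ as $x\to\8$, then
\begin{equation}\label{taub}
\P[X>t]\sim w_X(\a\log t)/\Gamma(1-\a),
\end{equation}
where $\Gamma$ now denotes the gamma function.

\subsection{Regular variation}

The compactness argument below goes back to \cite{DL}. We keep only an inequality
from the equation, and this removes the need for moment assumptions.

\begin{proof}[Proof of Theorem \ref{thm:tail} a)]
The law of $Y$ is defined as soon as $m(\a)=1$. By assumption it is centered and
nonarithmetic.

Write $w=w_X$ and $d(x)=e^xw(x)>0$. The function $w$ decreases to $0$, while
$e^{x/\a}w(x)$ is nondecreasing. So $\log d$ is Lipschitz. By the
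Arzel\`a--Ascoli theorem, every sequence tending to infinity has a subsequence
$x_n$ along which $d(x_n+y)/d(x_n)$ converges locally uniformly to a continuous
positive function $r(y)$ with $r(0)=1$.

Since $B\ge0$, equation \eqref{eq} gives
$w(x)\ge\E\big[1-\prod_{i\le N}(1-w(x-\log T_i))\big]$, that is,
$$d(x)\ge\E\Big[\sum_{i=1}^NT_i\,d(x-\log T_i)
\prod_{j<i}\big(1-w(x-\log T_j)\big)\Big].$$
Put $x=x_n+y$ and divide by $d(x_n)$. Fatou's lemma gives $r(y)\ge\E r(y+Y)$ for
all $y$. Thus $r(S_n)$ is a nonnegative supermartingale and converges a.s. By the
Chung--Fuchs theorem, $S_n$ visits every open interval infinitely often. So $r$ is
constant.

We have shown that $d(x+y)/d(x)\to1$ for all $y$, and \eqref{taub} completes the
proof.
\end{proof}

\subsection{Comparison with the other solutions}

\begin{proof}[Proof of Theorem \ref{thm:tail} b)]
Since $\mu=0$, \eqref{hD} shows that $D(x)\to\8$. We first prove that
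\begin{equation}\label{small}
w_R(x)=o\big(e^{-x}D(x)\big),\qquad x\to\8.
\end{equation}
Fix $\lambda>0$ and put $x'=x+\lambda$. Let $E_x$ be the event that $x+V(v)<0$ for
some $v\in\T$. Doob's inequality for the martingale $\sum_{|v|=n}e^{-V(v)}$ gives
$\P[E_x]\le e^{-x}$. Since $W\ge W^v$,
\begin{align*}
1-\exp(-e^{-x/\a}R)\le{}&\ind_{E_x}+1-\exp(-e^{-x'}W)\\
&+\sum_{v:\,x+V(v)\ge0}\exp(-e^{-x'}W^v)\min\big(1,e^{-x/\a}L(v)B(v)\big).
\end{align*}
Let $g$ be given by \eqref{g} and put
$\beta(z)=e^zg(z-\lambda)\ind_{[z\ge\lambda]}$. Taking expectations and using
\eqref{many}, we obtain
$$w_R(x)\le e^{-x}+1-\varphi(e^{-x'})+e^{-x'}U\beta(x').$$

As $g(z-\lambda)\le e^{\lambda/\a}g(z)$, we have
$$\frac{U\beta(x')}{D(x')}\le C_\lambda\sum_{j\ge0}e^jg(j)\,
\frac{U\ind_{J_j}(x')}{D(x')}.$$
By Proposition \ref{prop:pot}, the $j$th term is at most $Cg(j)\Lambda(j)$. These
bounds are summable because $R<\8$ a.s. For fixed $j$ the function $U\ind_{J_j}$
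is bounded by its supremum over $J_j$, which is finite, so each term tends to $0$
as $x\to\8$. Hence $U\beta(x')=o(D(x'))$. By \eqref{Dslow},
$\limsup_{x\to\8}e^xw_R(x)/D(x)\le e^{-\lambda}$. Letting $\lambda\to\8$ proves
\eqref{small}.

Under \eqref{hyp}, in the nonarithmetic case, every solution has Laplace transform
$\E\exp(-tR-ct^\a W)$ for some $c\ge0$, see \cite[Section 8]{AM}. If its law is
not that of $R$, then $c>0$, and
$$1-\varphi(ce^{-x})\le w_X(x)\le1-\varphi(ce^{-x})+w_R(x).$$
By \eqref{Dslow} and \eqref{small},
$w_X(x)\sim ce^{-x}\,\E[W;W\le e^x]$ and $w_R(x)=o(w_X(x))$. Applying
\eqref{taub} to $X$ and to $R$ finishes the proof.
\end{proof}

\end{document}
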